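\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\ETH}{\textsf{ETH}}
\newcommand{\yes}{\textsc{Yes}}
\newcommand{\CW}{\textsc{Cutwidth}}
\newcommand{\PS}{\textsc{Pair Scheduling}}
\newcommand{\defproblem}[3]{\par\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}#1\\
\textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

\title{\NP-Completeness and a Tight Lower Bound for\\ \CW\ on Outerplanar Graphs}
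\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \CW\ problem, we are given a graph $G$ on $n$ vertices and an integer $k$.
We have to decide whether the vertices can be placed on a line so that at most $k$
edges cross any gap between consecutive vertices. It has been known since the 1980s
that the problem is polynomial on trees and \NP-complete on graphs of treewidth two.
We settle the case of outerplanar graphs, which lie between these two classes.
\begin{itemize}
\item \CW\ is \NP-complete on outerplanar graphs, even on cactus graphs of pathwidth
two in which all cycles are triangles through one vertex.
\end{itemize}
Our reduction adapts the slot-blocking construction that Tale [arXiv 2024] used for
\textsc{Telephone Broadcast}. It also strengthens the theorem of Monien and Sudborough
[TCS 1988] on edge-weighted trees, from polynomially large weights to the weights
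$1$ and $2$. We then show that the quadratic size of the reduction is optimal under
the \ETH.
\begin{itemize}
\item \CW\ can be solved in time $2^{\calO(\sqrt n)}$ on graphs of bounded treewidth.
An algorithm with running time $2^{o(\sqrt n)}$, even for cactus graphs, would refute
the \ETH.
\end{itemize}
On planar graphs of arbitrary degree, the same algorithm runs in time
$2^{\calO(n^{3/4})}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A layout problem asks for an ordering of the vertices of a graph that makes good use
of some resource. If the vertices are circuit elements placed in a row and the edges
are wires, a natural resource is the largest number of wires that run side by side.
Its minimum over all orderings is the \emph{cutwidth} of the graph. The survey of
D\'iaz, Petit, and Serna~\cite{DPS02} describes the history and the applications of
the corresponding problem, which is also called \textsc{Min Cut Linear Arrangement}.

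\defproblem{\CW}{A graph $G$ on $n$ vertices and an integer $k$.}{Is there an ordering
$v_1,\dots,v_n$ of $V(G)$ such that, for every $i$, at most $k$ edges have exactly one
endpoint in $\{v_1,\dots,v_i\}$?}

The problem is \NP-complete~\cite{Gav77} and can be solved in time
$2^n\cdot n^{\calO(1)}$~\cite{BFKKT12}. It is fixed-parameter tractable with respect
to $k$~\cite{TSB05a} and to the vertex cover number~\cite{FLMRS08}; see~\cite{JJPS26}
for recent work on its parameterized complexity.

Much of the research on \CW\ concerns tree-like graphs. Yannakakis~\cite{Yan85} gave
a polynomial-time algorithm for trees. Thilikos, Serna, and Bodlaender~\cite{TSB05b}
gave one for graphs in which both the treewidth and the degree are bounded. On the
negative side, Monien and Sudborough~\cite{MS88} proved \NP-completeness for trees with
polynomially large edge weights, where an edge counts as often as its weight. Replacing
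an edge of weight $c$ by $c$ paths of length two transfers this to unweighted graphs of
treewidth two. These graphs contain $K_{2,c}$ for large $c$, so they are far from
outerplanar. For outerplanar graphs, Simonson~\cite{Sim87} gave an approximation
algorithm in 1987. As far as we know, the complexity of the exact problem on this class
has remained open. We show that it is hard on a much smaller class.

\begin{theorem}
\label{thm:cactus}
\CW\ is \NP-complete on outerplanar graphs. This holds even for cactus graphs $G$ with
a vertex $s$ such that
\begin{itemize}
\item every cycle is a triangle through $s$, so that the feedback vertex set number is
one, and
\item every component of $G-s$ is a caterpillar, so that the pathwidth is two.
\end{itemize}
\end{theorem}

Each of these graphs is obtained from a rooted tree by adding a matching among the
children of the root. Neither of the two parameter values can be lowered without
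arriving at forests. A small change in one gadget determines two further thresholds.

\begin{theorem}
\label{thm:weights}
\CW\ is \NP-complete on trees with edge weights in $\{1,2\}$, and on unweighted cactus
graphs of treedepth at most four. It can be solved in polynomial time on unweighted
graphs of treedepth at most three.
\end{theorem}

Our reduction turns a formula with $N$ clauses into a graph with $\calO(N^2)$ vertices,
which gives the following bound.

\begin{theorem}
\label{thm:eth}
Assuming the \ETH, no algorithm solves \CW\ on the graphs of Theorem~\ref{thm:cactus}
in time $2^{o(\sqrt n)}$ or in time $2^{o(k)}\cdot n^{\calO(1)}$.
\end{theorem}

Our last result shows that $\sqrt n$ is the right exponent for every fixed treewidth
of at least two.

\begin{theorem}
\label{thm:algo}
The cutwidth of a graph with $n$ vertices, $m\ge 1$ edges, and treewidth $w$ can be
computed in time $2^{\calO(\sqrt{wm}+w\log n)}$. This is
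\begin{itemize}
\item $2^{\calO(\sqrt n)}$ on graphs of bounded treewidth, and
\item $2^{\calO(n^{3/4})}$ on planar graphs, and on graphs that exclude any fixed minor.
\end{itemize}
\end{theorem}

We are not aware of an earlier $2^{o(n)}$ bound for planar graphs of unbounded degree.

The hardness proof starts from an idea of Tale~\cite{Tal24}, who showed that
\textsc{Telephone Broadcast} is \NP-complete on graphs of treewidth two. There, a hub
vertex can call one neighbor per round. Pendant paths of graded lengths impose deadlines
that use up all rounds except a prescribed set, and the gadgets compete for the
remaining rounds, two per gadget. We recreate this situation in a layout, with stars in
place of pendant paths. (That a vertex of large degree limits the number of edges
passing over it is a classical fact in the study of cutwidth.) Our intermediate
scheduling problem is a variant of the selection problems that Aminian, Kamali,
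Seyed-Javadi, and Sumedha~\cite{AKSS25} introduced to extend Tale's result to cactus
graphs, and Lemma~\ref{lem:ps} follows their route through pairs of intervals and
prefix constraints. The main new ingredient is a parity argument that makes a layout
choose between pairs of deadlines while using only triangles. The algorithm is a
dynamic program over the typical sequences of Bodlaender and Kloks~\cite{BK96}, which
were applied to cutwidth in~\cite{TSB05a,TSB05b}. What we add is to count these
sequences by their total variation instead of their largest entry.

Section~\ref{sec:prelims} fixes the notation and shows how to express deadlines by
degrees (Observation~\ref{obs:deadline}). We prove Theorems~\ref{thm:cactus}
and~\ref{thm:eth} in Section~\ref{sec:cactus}, Theorem~\ref{thm:weights} in
Section~\ref{sec:weights}, and Theorem~\ref{thm:algo} in Section~\ref{sec:algo}.
Section~\ref{sec:conclusion} states an open problem.

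\section{Preliminaries}
\label{sec:prelims}

We write $[q]=\{1,\dots,q\}$ and $[a,b]=\{a,a+1,\dots,b\}$.

\subparagraph*{Complexity.}
We use the Exponential Time Hypothesis (\ETH) through the following consequence of the
sparsification lemma.

\begin{proposition}[\cite{IPZ01}]
\label{prop:eth}
Assuming the \ETH, \textsc{$3$-SAT} on formulas with $N$ clauses cannot be solved in
time $2^{o(N)}$.
\end{proposition}

\subparagraph*{Graph Theory.}
A \emph{cactus} is a connected graph in which every edge lies on at most one cycle.
Every cactus is outerplanar. A \emph{caterpillar} is a path with leaves attached to its
vertices. A graph has \emph{treedepth} at most one if it has no edges. It has treedepth
at most $c+1$ if deleting at most one vertex from each component can reduce its
treedepth to at most $c$. For pathwidth, treewidth, and nice tree decompositions,
see~\cite[Chapter~7]{CFK15}. Graphs are simple unless we say otherwise, and we regard
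an edge of weight $c$ as $c$ parallel edges.

\subparagraph*{Layouts of Graphs.}
A \emph{layout} is a left-to-right ordering of the vertices. A layout of $n$ vertices
has $n+1$ \emph{gaps}: one at each end and one between any two consecutive vertices.
The \emph{value} of a gap is the number of edges that have an endpoint on each side of
it, and the \emph{width} of a layout is the largest value of a gap. We write $\pi|S$
for the restriction of a layout $\pi$ to a set $S$.

Subdividing an edge does not change the cutwidth. In one direction, we place the new
vertex between the two endpoints. In the other, every gap that separates the endpoints
is crossed by one of the two new edges.

\begin{definition}[Load and Deadlines]
An edge \emph{passes over} a vertex $v$ in a layout if it has one endpoint strictly on
each side of $v$. We let $\load(v)$ be the number of edges that pass over $v$ or are
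incident with $v$. Consider a multigraph $H$ with a \emph{hub} $s\in V(H)$ and a positive
integer \emph{deadline} $d(v)$ for every $v\ne s$. A layout of $H$ is \emph{punctual} if
$\load(v)\le d(v)$ for every $v\neq s$.
\end{definition}

\begin{observation}
\label{obs:deadline}
Suppose that all deadlines are at most $k$. Let $G$ be obtained from $H$ by attaching
$2(k-d(v))+\deg_H(v)$ new leaves to every vertex $v\neq s$. Then $G$ has cutwidth at
most $k$ if and only if $H$ has a punctual layout.
\end{observation}

\begin{proof}
For $v\in V(H)\setminus\{s\}$, we have $\deg_G(v)/2=k-d(v)+\deg_H(v)$. In a layout of
$H$, exactly $\load(v)-\deg_H(v)$ edges pass over $v$. These two numbers add up to
\begin{equation}
\label{eq:peak}
k+\load(v)-d(v).
\end{equation}

Take a layout of $G$ of width at most $k$, and measure loads in its restriction to $H$.
Both gaps next to $v$ are crossed by all edges passing over $v$, and one of them is also
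crossed by at least half of the edges at $v$. Hence \eqref{eq:peak} is at most $k$, and
the restriction is punctual.

Conversely, take a punctual layout of $H$. Insert the new leaves of each $v\ne s$
directly around $v$, so that exactly half of the edges at $v$ go to each side. This is
possible because $\deg_G(v)/2\ge\deg_H(v)$. Now $v$ and its new leaves form a run of
consecutive vertices. Every gap between two vertices lies inside or on the border of
the run of some $v\neq s$. It is crossed only by edges of $H$ that pass over $v$ and by
edges that go from $v$ to one fixed side. Its value is therefore at most
\eqref{eq:peak}, which is at most $k$.
\end{proof}

For an example, let $H$ be a star with center $s$. On either side of $s$, the $j$-th
vertex from the outer end has load $j$. Each side thus behaves like a vertex that calls
one neighbor per round, with time running from the end of the layout towards the hub.
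The layout is punctual if every $v$ is called by round $d(v)$.

\section{Lower Bound on Cactus Graphs}
\label{sec:cactus}

This section proves Theorems~\ref{thm:cactus} and~\ref{thm:eth}. We reduce from the
following problem.

\defproblem{\PS}{An integer $\tau$ in unary, $r$ \emph{groups}, and a set
$A\subseteq[\tau]$ of $2r$ \emph{free slots}. A group consists of two \emph{options},
and an option is a pair $(p,q)$ of deadlines in $[\tau]$ with $p\le q$. All deadlines
are multiples of $5$, and all free slots are congruent to $1$, $2$, or $3$ modulo
$5$.}{Can we choose one option from each group and assign distinct free slots to the
$2r$ chosen deadlines, so that no slot is larger than its deadline?}

The conditions modulo $5$ ensure that a slot assigned to a deadline $p$ is at most
$p-2$. For a choice of options, let $D(t)$ be the number of chosen deadlines that are at
most $t$, counted with multiplicity. An assignment exists if and only if
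\begin{equation}
\label{eq:hall}
D(t)\le |A\cap[t]|\qquad\text{for every multiple $t$ of $5$ in $[\tau]$.}
\end{equation}
Necessity is clear. For sufficiency, give the $j$-th smallest free slot to the $j$-th
smallest chosen deadline.

\begin{lemma}
\label{lem:ps}
A \textsc{$3$-SAT} formula with $N$ clauses can be transformed in polynomial time into
an equivalent instance of \PS\ with $r,\tau=\calO(N)$.
\end{lemma}

\begin{proof}
We may assume that the formula is nonempty, that each clause has between one and three
literals, and that each variable occurs both positively and negatively.

Create a \emph{point} for every occurrence of a literal and for every clause. Number the
points $1,\dots,M$, where $M\le 4N$, so that the occurrences of each literal $\ell$ form
an interval $I_\ell$. An occurrence $o$ has capacity $\kappa(o)=1$, and a clause $C$ has
capacity $\kappa(C)=|C|-1$. Form the following pairs of intervals, and let $r$ be their
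number.
\begin{itemize}
\item For each variable $x$, take the intervals $I_x$ and $I_{\neg x}$.
\item For each occurrence $o$ in a clause $C$, take the intervals $\{o\}$ and $\{C\}$.
\end{itemize}
Call a choice of one interval from each pair \emph{valid} if every point $i$ lies in at
most $\kappa(i)$ chosen intervals.

A satisfying assignment gives a valid choice. We choose $I_\ell$ for every false literal
$\ell$. For an occurrence $o$ in $C$, we choose $\{o\}$ if its literal is true and
$\{C\}$ otherwise. Conversely, given a valid choice, set a literal $\ell$ to false
exactly when $I_\ell$ is chosen. The capacity of a clause $C$ forces some occurrence $o$
in $C$ to have $\{o\}$ chosen. As $\kappa(o)=1$, the literal of $o$ is true.

We now turn each pair of intervals into a group. If the intervals are $[a,b]$ and
$[a',b']$, then choosing $[a,b]$ corresponds to the option with deadlines $5a$ and
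$5(b'+1)$. Choosing $[a',b']$ corresponds to the option with deadlines $5a'$ and
$5(b+1)$. In each option, we list the smaller deadline first. Set $\tau=5(M+1)$ and
$\kappa(M+1)=0$. For $i\in[M+1]$, let $e(i)$ count those of the $2r$ intervals whose
right end is less than $i$. The number $D(5i)$ counts the chosen intervals that start at
or before $i$ and the rejected intervals that end before $i$. Hence
\[
D(5i)=e(i)+(\text{number of chosen intervals that contain } i).
\]
So a choice is valid if and only if $D(5i)\le\nu(i):=e(i)+\kappa(i)$ for all
$i\in[M+1]$.

The number of intervals that end at a point $i\in[M]$ is $\kappa(i)$ or $\kappa(i)+1$,
and all capacities are at most $2$. With $\nu(0)=0$, it follows that
$0\le\nu(i)-\nu(i-1)\le 3$ for all $i\in[M+1]$. We let $A$ contain exactly
$\nu(i)-\nu(i-1)$ of the numbers $5i-4$, $5i-3$, and $5i-2$. Then $|A\cap[5i]|=\nu(i)$
and $|A|=\nu(M+1)=2r$. Thus the valid choices are exactly those that satisfy
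\eqref{eq:hall}.
\end{proof}

\subparagraph*{The Reduction at a Glance}
Every round is available twice, once on each side of the hub $s$. The first $3r$ rounds
serve to choose the options, and the next $\tau$ rounds represent the slots. As
in~\cite{Tal24}, pendant \emph{blockers} with graded deadlines occupy these later rounds,
leaving one place for each free slot.

An option is represented by a path $\gamma,\alpha,\beta,\delta$ whose two inner vertices
are adjacent to $s$. The ends $\gamma$ and $\delta$ have early deadlines, while $\alpha$
and $\beta$ carry the deadlines of the option. If both ends lie on the same side of $s$,
then $\alpha$ and $\beta$ can join them without using further rounds, as only two edges
leave the path. If the ends lie on opposite sides, then the path itself runs across the
hub. The edges $s\alpha$ and $s\beta$ then come on top of it, and each needs a round of
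its own. We give each group three paths and force their six ends to split evenly between
the two sides. Since three is odd, one of the paths runs across the hub, and its option
has to be scheduled.

\subparagraph*{Reduction}
Given an instance of \PS, we construct a graph $H$ with deadlines, starting from the
hub $s$.
\begin{itemize}
\item For every $i\in[r]$, we add three \emph{gadgets} for group $i$, two for its first
option and one for its second. A gadget for an option $(p,q)$ consists of a new path
$\gamma,\alpha,\beta,\delta$ and the edges $s\alpha$ and $s\beta$. We call $\gamma$ and
$\delta$ its \emph{ends}, and set
\[
d(\gamma)=d(\delta)=3i,\qquad d(\alpha)=3r+p,\qquad d(\beta)=3r+q .
\]
\item For every $t\in[\tau]$, we add one \emph{blocker} if $t\in A$, and two blockers
otherwise. Each of them is adjacent only to $s$ and has deadline $3r+t$.
\end{itemize}
We set $k=3r+\tau$, obtain $G$ from $H$ as in Observation~\ref{obs:deadline}, and output
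$(G,k)$. The next two lemmas show that the two instances are equivalent.

\begin{lemma}
\label{lem:forward}
If the instance of \PS\ is a \yes-instance, then $H$ has a punctual layout.
\end{lemma}

\begin{proof}
Fix a solution, and in each group \emph{select} one gadget of the chosen option. As
$|A|=2r$, every free slot is assigned to exactly one vertex $\alpha$ or $\beta$ of a
selected gadget.

We build the layout from both ends inwards, and finally put $s$ in the middle. At any
moment, the \emph{level} of a side is the number of edges that leave the set of vertices
placed on that side so far. When we add a vertex $v$ to a side, its load is the current
level plus the number of edges from $v$ to vertices that are not on this side yet.

First we handle the groups $i=1,\dots,r$ in order. Both levels are $3i-3$ before
group~$i$.
\begin{itemize}
\item Add the end $\gamma$ of the selected gadget to the left and its end $\delta$ to the
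right. Both have load $3i-2$, and both levels become $3i-2$.
\item Add one of the other two gadgets to the left and one to the right, each in the
order $\gamma,\delta,\alpha,\beta$. The loads are $3i-1$, $3i$, $3i+2$, and $3i+2$.
These respect the deadlines, since $d(\alpha),d(\beta)\ge 3r+5$. Two edges leave a whole
gadget, so both levels become $3i$.
\end{itemize}

Then we handle $t=1,\dots,\tau$ in order. Both levels are $3r+t-1$ before step $t$.
\begin{itemize}
\item If $t\notin A$, add one of the two blockers for $t$ to each side.
\item If $t\in A$ is assigned to a vertex $\alpha$, add $\alpha$ to the left and the
blocker for $t$ to the right.
\item If $t\in A$ is assigned to a vertex $\beta$, add $\beta$ to the right and the
blocker for $t$ to the left.
\end{itemize}
A blocker has load $3r+t$ and raises the level by one. A vertex $\alpha$ has one neighbor
on its side, namely $\gamma$, and two neighbors elsewhere. Hence it also raises the level
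by one, and its load is $3r+t+1$. As $t\le p-2$, this is at most $d(\alpha)$. The case of
$\beta$ is symmetric. All vertices are now placed, and all deadlines are met.
\end{proof}

\begin{lemma}
\label{lem:backward}
If $H$ has a punctual layout, then the instance of \PS\ is a \yes-instance.
\end{lemma}

\begin{proof}
We use only the following two properties of the edges of a gadget.
\begin{itemize}
\item[(P1)] They contain two edge-disjoint paths, from $\gamma$ to $s$ and from $\delta$
to $s$.
\item[(P2)] They contain three edge-disjoint paths, from $\gamma$ to $\delta$, from
$\alpha$ to $s$, and from $\beta$ to $s$.
\end{itemize}
Fix a punctual layout, and let $\partial(S)$ be the number of edges of $H$ with exactly
one endpoint in $S$. For $T\ge 0$, let $L_T$ be the shortest prefix that contains every
vertex to the left of $s$ with deadline at most $T$. Define the suffix $R_T$
symmetrically. These two sets are disjoint and avoid $s$. If $L_T$ is nonempty, then its
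last vertex has deadline at most $T$, and every edge leaving $L_T$ counts towards the
load of this vertex. The same holds for $R_T$ and its first vertex. Therefore
\begin{equation}
\label{eq:sides}
\partial(L_T)\le T\qquad\text{and}\qquad\partial(R_T)\le T.
\end{equation}
Call a gadget \emph{split} if its ends lie on opposite sides of $s$.

\begin{claim}
Every group has a split gadget.
\end{claim}

\begin{proof}
Let $i\in[r]$. The gadgets of the groups $1,\dots,i$ have $6i$ ends, and all of them lie
in $L_{3i}\cup R_{3i}$. By (P1), these ends have pairwise edge-disjoint paths to $s$. A
path that starts in $L_{3i}$ has to leave this set. So, by \eqref{eq:sides}, at most $3i$
of the ends lie to the left of $s$. Likewise, at most $3i$ lie to the right, and hence
exactly $3i$ lie on each side. Subtracting the count for $i-1$, we find that exactly
three ends of group $i$ lie to the left of $s$. A gadget that is not split contributes
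zero or two of them, so some gadget of the group is split.
\end{proof}

Select one split gadget in each group, and choose the option that it represents.

\begin{claim}
This choice satisfies $D(t)\le|A\cap[t]|$ for every $t\in[\tau]$.
\end{claim}

\begin{proof}
Let $T=3r+t$. Put $x_v=1$ for $v\in L_T$, put $x_v=-1$ for $v\in R_T$, and put $x_v=0$
otherwise. Then $x_s=0$, and $|x_v|=1$ whenever $d(v)\le T$. By \eqref{eq:sides},
\[
\sum_{uv\in E(H)}|x_u-x_v|=\partial(L_T)+\partial(R_T)\le 6r+2t .
\]
The edges of a path from $u$ to $v$ contribute at least $|x_u-x_v|$ to this sum. This
gives the following bounds for pairwise disjoint sets of edges.
\begin{itemize}
\item By (P1), each of the $2r$ gadgets that are not selected contributes at least $2$.
\item A selected gadget has $|x_\gamma-x_\delta|=2$. By (P2), it contributes at least
$2+|x_\alpha|+|x_\beta|$. So the selected gadgets together contribute at least $2r+D(t)$.
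\item There are $2t-|A\cap[t]|$ blockers with deadline at most $T$, and the edge of each
contributes $1$.
\end{itemize}
Hence $6r+D(t)+2t-|A\cap[t]|\le 6r+2t$, as claimed.
\end{proof}

Thus \eqref{eq:hall} holds, and the chosen deadlines can be assigned to free slots.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cactus} and~\ref{thm:eth}]
\CW\ is clearly in \NP. Lemmas~\ref{lem:ps}, \ref{lem:forward}, and~\ref{lem:backward},
together with Observation~\ref{obs:deadline}, give a polynomial-time reduction from
\textsc{$3$-SAT}. Each component of $G-s$ is a blocker or a path
$\gamma,\alpha,\beta,\delta$ with leaves attached, and hence a caterpillar. Caterpillars
have pathwidth at most one, and adding $s$ to every bag gives a path decomposition of $G$
of width two. The only cycles of $G$ are the edge-disjoint triangles $s,\alpha,\beta$.
This proves Theorem~\ref{thm:cactus}.

If the formula has $N$ clauses, then $k=\calO(N)$, the graph $H$ has $\calO(N)$ vertices,
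and each of them receives $\calO(N)$ leaves. So $G$ has $n=\calO(N^2)$ vertices. Either
running time in Theorem~\ref{thm:eth} would let us decide the formula in time
$2^{o(N)}$, which Proposition~\ref{prop:eth} excludes.
\end{proof}

\section{On Weighted Trees and Graphs of Bounded Treedepth}
\label{sec:weights}

For Theorem~\ref{thm:weights}, we keep all vertices and deadlines of $H$ and change only
the edges of the gadgets. In the new gadget, $\beta$ is joined to $s$ by two parallel
edges, and to each of $\gamma$, $\delta$, and $\alpha$ by a single edge. Let $H'$ be the
resulting multigraph.

\begin{lemma}
\label{lem:variant}
The instance of \PS\ is a \yes-instance if and only if $H'$ has a punctual layout.
\end{lemma}

\begin{proof}
Suppose we have a solution. Since $p\le q$ in every option, we may exchange slots so that
$\alpha$ has an earlier slot than $\beta$ in every selected gadget. We follow the proof
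of Lemma~\ref{lem:forward}. In a gadget of group $i$ that is not selected, the vertices
$\gamma,\delta,\alpha,\beta$ now have loads $3i-1$, $3i$, $3i+1$, and $3i+3$. These
respect the deadlines, and the level again becomes $3i$.

In a selected gadget, we now add both $\alpha$ and $\beta$ to the left, each at the step
given by its slot, and the blockers of these steps to the right. If $\alpha$ has slot
$t$, then its load is $3r+t\le d(\alpha)$ and it raises the level by one. If $\beta$ has
slot $t$, then two of its edges go to $\gamma$ and $\alpha$, which are already on the
left, and three go elsewhere. So $\beta$ raises the level by one, and its load is
$3r+t+2$. This is at most $d(\beta)$ because $t\le q-2$.

For the converse, the paths $\gamma\beta s$ and $\delta\beta s$ give (P1). The paths
$\gamma\beta\delta$, $\alpha\beta s$, and $\beta s$ give (P2). In both cases, we use each
of the two parallel edges once. Hence the proof of Lemma~\ref{lem:backward} applies
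without change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Applying Observation~\ref{obs:deadline} to $H'$ yields a tree with edge weights in
$\{1,2\}$, so Lemmas~\ref{lem:ps} and~\ref{lem:variant} prove the first statement.
Subdividing one edge of every parallel pair gives a simple cactus with the same cutwidth.
Deleting $s$ and then the vertex $\beta$ of each gadget leaves only stars and isolated
vertices. Hence this cactus has treedepth at most four.

Now let $G$ have treedepth at most three. We may assume that $G$ is connected, as the
cutwidth is the maximum over the components. There is a vertex $s$ such that every
component of $G-s$ is a star, possibly with only one vertex. Fix a center $v$ in each
star. Any other vertex of this star is either a leaf of $G$ or has exactly the neighbors
$v$ and $s$. We replace each vertex of the second kind by an edge $vs$. Then $v$ has
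$c_v\ge1$ parallel edges to $s$ and some number $\ell_v$ of leaves. Let
$h_v=\max\{c_v,\lceil(c_v+\ell_v)/2\rceil\}$.

In a layout, let $C_v$ be the sum of $c_u$ over all centers $u$ that lie on the same side
of $s$ as $v$ and farther from $s$. At least $C_v$ edges pass over $v$, so some gap next
to $v$ has value at least $C_v+h_v$. Conversely, for any ordering of $s$ and the centers,
we attain the width $\max_v(C_v+h_v)$ by placing the leaves of each $v$ directly around
it and splitting the edges at $v$ as evenly as possible.

Thus the cutwidth is at most $k$ if and only if jobs of length $c_v$ and deadline
$k-h_v+c_v$ can be scheduled on two machines. Each machine may process its jobs in the
order of their deadlines. We scan the jobs in this order and maintain the set of total
lengths that the first machine can have in a feasible schedule of the jobs seen so far.
This takes polynomial time, since $\sum_v c_v\le|E(G)|$.
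\end{proof}

\section{On Graphs of Bounded Treewidth}
\label{sec:algo}

We now prove Theorem~\ref{thm:algo}. In time $2^{\calO(w)}\cdot n^{\calO(1)}$, one can
compute a nice tree decomposition of $G$ of width $\calO(w)$ with polynomially many nodes,
whose root and leaves have empty bags~\cite[Chapter~7]{CFK15}. For a node $z$, let $X_z$
be its bag, let $V_z$ be the union of the bags in its subtree, and let
$U_z=V_z\setminus X_z$. Let $G_z$ be the graph on $V_z$ formed by all edges with an
endpoint in $U_z$. The graphs $G_z$ and $G-U_z$ partition the edges of $G$. So the value
of a gap in a layout of $G$ is the sum of its values in these two graphs.

\subparagraph*{Signatures}
Let $\sigma$ be a layout of $G_z$, and let $f(i)$ be the value of its $i$-th gap. The
vertices of $X_z$ divide the gaps into $|X_z|+1$ \emph{regions}. We first mark all gaps.
We then apply the following rule as long as possible, always to the lexicographically
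first pair $(i,j)$ that qualifies.
\begin{quote}
Let $i<j$ be marked gaps of one region with another marked gap between them. If $f(x)$
lies weakly between $f(i)$ and $f(j)$ for all $x\in[i,j]$, then unmark all gaps strictly
between $i$ and $j$.
\end{quote}
The first and last gaps of a region stay marked. A \emph{segment} is the run of vertices
between two consecutive marked gaps of a region. The segments partition $U_z$, and the
value of a gap inside a segment lies weakly between the values at its two borders. The
\emph{signature} of $\sigma$ consists of $\sigma|X_z$ and, for each region, the sequence
of the values of its marked gaps. These are essentially the typical sequences
of~\cite{BK96}. The next two lemmas are versions of their standard properties.

\begin{lemma}
\label{lem:gather}
For every layout $\pi$ of $G$, there is a layout $\pi'$ of no larger width, with the same
restrictions to $V_z$ and to $V(G)\setminus U_z$, in which every segment of $\pi|V_z$ is
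consecutive. Any two vertices outside $V_z$ that are consecutive in $\pi$ are also
consecutive in $\pi'$.
\end{lemma}

\begin{proof}
Call the vertices outside $V_z$ \emph{foreign}. Each of them lies in some gap of
$\sigma=\pi|V_z$. We follow the applications of the rule to $\sigma$ and keep all foreign
vertices in marked gaps. Consider an application to $(i,j)$, and assume by symmetry that
$f(i)\le f(j)$. Move all foreign vertices from the gaps $i,\dots,j$ to gap $i$, keeping
their order. They move only past vertices of $U_z$, so both restrictions are unchanged.
Consecutive foreign vertices remain consecutive.

Suppose there are $\ell$ foreign vertices in these gaps. For $0\le y\le\ell$, let $g_y$ be
the value in $G-U_z$ of the gap in this stretch that has exactly $y$ of them on its left.
Every affected gap of the new layout has value $f(i)+g_y$ for some $y$, or $f(x)+g_\ell$
for some $x\in[i,j]$. For every $y$, the old layout had a gap of value $f(x')+g_y$ with
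$x'\in[i,j]$, and this is at least $f(i)+g_y$. It also had a gap of value
$f(j)+g_\ell\ge f(x)+g_\ell$. So the width does not increase.
\end{proof}

\begin{lemma}
\label{lem:replace}
Let $\pi$ be a layout of $G$, and let $\sigma'$ be a layout of $G_z$ with the same
signature as $\pi|V_z$. Then there is a layout $\pi'$ of $G$ of no larger width that
agrees with $\sigma'$ on $V_z$ and with $\pi$ on $V(G)\setminus U_z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gather}, we may assume that every segment of $\pi|V_z$ is consecutive
in $\pi$. Replace each of them by the corresponding segment of $\sigma'$. The result has
the required restrictions. Every gap that is not inside a segment keeps its value, as the
signatures agree. Inside a segment, the contribution of $G-U_z$ is the same as at both
borders, and the contribution of $G_z$ is at most that at one of the borders.
\end{proof}

\begin{lemma}
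\label{lem:count}
A layout of $G_z$ has $\calO(\sqrt{wm}+w)$ segments. The layouts of $G_z$ have
$2^{\calO(\sqrt{wm}+w\log n)}$ different signatures.
\end{lemma}

\begin{proof}
Let $y_0,\dots,y_q$ be the values of the marked gaps of a region, and let
$\Delta_j=y_j-y_{j-1}$. The rule no longer applies, so no $y_j$ lies weakly between
$y_{j-1}$ and $y_{j+1}$. Hence, if $q\ge2$, the differences are nonzero and alternate in
sign. Moreover, there is no $j$ with $|\Delta_{j-1}|\ge|\Delta_j|\le|\Delta_{j+1}|$.
Otherwise, both $y_{j-1}$ and $y_j$ would lie weakly between $y_{j-2}$ and $y_{j+1}$, and
the rule would apply. So $|\Delta_1|,\dots,|\Delta_q|$ is a strictly increasing sequence
followed by a strictly decreasing one. The sequence $y_0,\dots,y_q$ is therefore
determined by $y_0\in[0,m]$, one sign, and two \emph{sets} of non-negative integers.

Let $R=|X_z|+1=\calO(w)$ be the number of regions. Each $|\Delta_j|$ is at most the sum of
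the degrees in its segment. Thus the elements of all $2R$ sets add up to at most $2m$. A
set of non-negative integers with sum $S$ has at most $1+\sqrt{2S}$ elements. By the
Cauchy--Schwarz inequality, there are at most $2R+\sqrt{8Rm}$ segments.

For any $\theta>0$, the number of $2R$-tuples of such sets with total sum at most $2m$ is
at most
\[
e^{2\theta m}\prod_{j\ge0}\bigl(1+e^{-\theta j}\bigr)^{2R}
\le\exp\bigl(2\theta m+2R(1+1/\theta)\bigr).
\]
For $\theta=\sqrt{R/m}$, this is $\exp(4\sqrt{Rm}+2R)$. The order of $X_z$, the initial
values, and the signs contribute a further factor of at most
$R!\cdot(2m+2)^R=2^{\calO(w\log n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
A family $\calF$ of layouts of $G_z$ is \emph{sufficient} if the following holds. For
every layout $\pi$ of $G$, there is a layout $\pi'$ of no larger width that agrees with
$\pi$ on $V(G)\setminus U_z$ and satisfies $\pi'|V_z\in\calF$. Going from the leaves to
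the root, we compute a sufficient family $\calF_z$ with at most one layout per signature.
By Lemma~\ref{lem:replace}, it is enough to generate a sufficient family of candidates
and then keep one candidate for each signature.
\begin{itemize}
\item At a leaf, the only candidate is the empty layout.
\item If $z$ introduces a vertex $v$ and has child $y$, we insert $v$ into every gap of
every layout in $\calF_y$. These candidates are sufficient because $U_z=U_y$.
\item If $z$ forgets a vertex and has child $y$, the candidates are the layouts in
$\calF_y$. They are sufficient because $V_z=V_y$ and $U_z\supseteq U_y$.
\item If $z$ is a join node with children $y$ and $y'$, we consider all
$\sigma\in\calF_y$ and $\sigma'\in\calF_{y'}$ that agree on $X_z$. The candidates are the
layouts of $V_z$ that extend both and keep every segment of $\sigma$ and of $\sigma'$
consecutive.
\end{itemize}

To verify the last case, take a layout $\pi$ of $G$. Use the sufficiency of $\calF_y$ and
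then that of $\calF_{y'}$. The second step preserves the order of $V_y$, since
$V_y\cap U_{y'}=\emptyset$. We obtain a layout with restrictions $\sigma\in\calF_y$ and
$\sigma'\in\calF_{y'}$. Next, apply Lemma~\ref{lem:gather} to $y$ and then to $y'$. Both
applications preserve $\sigma$ and $\sigma'$. The second one keeps the segments of
$\sigma$ consecutive, as they lie outside $V_{y'}$. None of the four steps increases the
width or changes the order of $V(G)\setminus U_z$. Hence the candidates are sufficient.

A candidate for $\sigma$ and $\sigma'$ is determined by saying, from left to right, which
of the two layouts each segment comes from. If they have $b$ segments in total, there are
at most $2^b$ such candidates. By Lemma~\ref{lem:count}, every node is therefore processed
in time $2^{\calO(\sqrt{wm}+w\log n)}$. At the root we have $U_z=V(G)$, so $\calF_z$
contains an optimal layout of $G$.

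Finally, a graph of treewidth $w$ has at most $wn$ edges. A graph that excludes a fixed
minor has $\calO(n)$ edges~\cite{Mad67} and treewidth $\calO(\sqrt n)$~\cite{AST90}. This
gives the two special cases.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that \CW\ is \NP-complete on outerplanar graphs, by treating the two sides
of a hub as two callers with deadlines. Unless $\textsf{P}=\NP$, the algorithm of
Yannakakis extends neither to cactus graphs nor to trees with edge weights $1$ and $2$.
Under the \ETH, the optimal running time is $2^{\Theta(\sqrt n)}$ on cactus graphs, on
outerplanar graphs, and on graphs of any fixed treewidth of at least two.

For planar graphs, Theorem~\ref{thm:eth} excludes the running time $2^{o(\sqrt n)}$,
while Theorem~\ref{thm:algo} achieves $2^{\calO(n^{3/4})}$. We leave open which exponent
between $1/2$ and $3/4$ is the correct one.

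\end{document}
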